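# A first-order proof of the Bolley–Gentil refined entropy inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolley and Gentil proved that, for a diffusion semigroup, the curvature condition $CD(\rho,\infty)$ is equivalent to a refined local Beckner inequality and to its reverse form. We give a shorter route to this theorem. The reverse inequality is the maximum principle for one explicit subsolution. The forward inequality follows from the reverse one by Hölder's inequality, with no further use of curvature. The proof needs no second derivative of the entropy, no chain rule for $\Gamma_2$, and no gradient commutation theorem.

## 1. The theorem

Let $(P_t)_{t\ge0}$ be the Markov semigroup of a diffusion on $\mathbb R^n$ with generator
$$L=\sum_{i,j}a_{ij}\,\partial_i\partial_j+\sum_i b_i\,\partial_i .$$
The coefficients are smooth, and the matrix $a$ is symmetric and nonnegative. Neither ellipticity nor an invariant measure is assumed. Put
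$$\Gamma(f,h)=\langle\nabla f,a\nabla h\rangle,\qquad \Gamma(f)=\Gamma(f,f),\qquad \Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf).$$

Fix $\rho\in\mathbb R$ and $1<p<2$, and set
$$c(t)=\frac{e^{2\rho t}-1}{\rho},\qquad C(t)=\frac{1-e^{-2\rho t}}{\rho},$$
both equal to $2t$ if $\rho=0$. For positive $f$ define
$$R_t=\frac{P_t(f^p)}{(P_tf)^p},\qquad
E_t(f)=\frac{P_t(f^p)-(P_tf)^p\,R_t^{2/p-1}}{(p-1)^2}.$$

**Theorem** (Bolley–Gentil [BG, Theorem 9]). *The following are equivalent.*

**(i)** *$CD(\rho,\infty)$ holds: $\Gamma_2(h)\ge\rho\,\Gamma(h)$ for all smooth $h$.*

**(ii)** *For all $t>0$ and all positive $f$,*
$$E_t(f)\le C(t)\,P_t\big(f^{p-2}\Gamma(f)\big).$$

**(iii)** *For all $t>0$ and all positive $f$,*
$$E_t(f)\ge c(t)\,R_t^{\,1-2/p}\,(P_tf)^{p-2}\,\Gamma(P_tf).$$

**(iii⁺)** *For all $t>0$ and all positive $f$,*
$$E_t(f)\ge c(t)\,R_t^{\,2/p-1}\,(P_tf)^{p-2}\,\Gamma(P_tf).$$

Assertions (i)–(iii) are those stated in the 2008 arXiv version of [BG], whose numbering we follow. The proof given there also yields (iii⁺). Since $R_t\ge1$ by Jensen's inequality, (iii⁺) implies (iii).

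**Regularity.** As is customary, [BG] leaves implicit the class of functions on which the semigroup calculus is performed. We use only the following. The function $P_tf(x)$ is smooth in $(t,x)\in[0,\infty)\times\mathbb R^n$, and $P_tf$, $1/P_tf$ and $\Gamma(P_tf)$ are bounded on each strip $[0,T]\times\mathbb R^n$. In the theorem, $f$ ranges over any class of such functions that contains the positive elements of $\mathbb R+C_c^\infty$. The appendix gives the usual extension to unbounded functions.

## 2. Previous proofs and what is new

Beckner's inequalities [Be] interpolate between the Poincaré and logarithmic Sobolev inequalities. Their unrefined local versions belong to the theory of $\Phi$-entropies [BE, Ch]. Arnold and Dolbeault [AD] found the refinement for the equilibrium measures of certain reversible diffusions; see also [DL]. Bolley and Gentil proved the local theorem above. For an ergodic semigroup with $\rho>0$, it gives the Arnold–Dolbeault inequality as $t\to\infty$.

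The simplest proof of the full theorem known to me is the one in [BG]. Like those in [AD, DL], it differentiates the entropy twice. It has three stages.

1. Compute $\psi''$ for $\psi(s)=P_s\big((P_{t-s}f)^p\big)$. This is [BG, Lemma 4], which rests on the Bakry–Émery chain rule
$$\Gamma_2(\varphi(w))=\varphi'(w)^2\,\Gamma_2(w)+\varphi'(w)\varphi''(w)\,\Gamma(w,\Gamma(w))+\varphi''(w)^2\,\Gamma(w)^2 .$$
2. Bound a remainder that is quartic in the gradient by Cauchy–Schwarz. This gives
$$\psi''\ge2\rho\,\psi'+\frac{2-p}{p}\,\frac{\psi'^2}{\psi}.$$
3. Integrate this nonlinear inequality twice, separately for (ii) and for (iii).

Ivanisvili and Volberg [IV] and Hariya [Har] prove different improvements of Beckner's inequality, using Hermite functions and stochastic calculus respectively. Duggal, Malliaris, Melbourne and Roberto [DMMR] obtain many local inequalities, and their reverse forms, from matrix conditions on a function of $P_tf$ and $\Gamma(P_tf)$. Step 1 below uses a function of that kind, but treats it directly.

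What is new here is the proof, which runs
$$\text{(i)}\ \Longrightarrow\ \text{(iii⁺)}\ \Longrightarrow\ \text{(ii)}.$$
It rests on two observations that, to my knowledge, have not been used for this theorem.

- With $u=(P_tf)^{p-1}$ and $q=p/(p-1)$, the function $\big(u^2+c(t)\Gamma(u)\big)^{q/2}$ is a subsolution of the heat equation. Besides (i), this uses only $|A+B|^2\ge4\langle A,B\rangle$.
- For each individual $f$, the reverse inequality (iii⁺) implies the forward inequality (ii), without any curvature assumption.

The first observation adapts Bernstein's classical use of $u^2+2t|\nabla u|^2$; compare Hamilton [Ham] and Bakry–Ledoux [BL]. The second is in the spirit of Herbst's argument, and of Chen and Eldan's passage from entropic stability to conservation of entropy [CE]. No result from any of these papers is used below.

## 3. The proof

### Notation

Write $\Box=L-\partial_t$, and let subscripts denote time. The ordinary chain rule and the definition of $\Gamma_2$ give, for smooth $F>0$,
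$$\Box F^r=rF^{r-1}\Big(\Box F+(r-1)\frac{\Gamma(F)}F\Big),\qquad
\Box\,\Gamma(F)=2\Gamma_2(F)+2\Gamma(F,\Box F).\tag{1}$$
We use two basic facts about smooth bounded $F$, both recalled in the appendix.

**(A)** If $\Box F\ge0$, then $F_t\le P_tF_0$.

**(B)** If $\Box F$ is bounded, then $\frac{d}{ds}P_{t-s}F_s=-P_{t-s}\big((\Box F)_s\big)$.

Put
$$q=\frac p{p-1}>2,\qquad u_t=(P_tf)^{p-1},\qquad N_t=\big(P_t(u_0^q)\big)^{1/q}.$$
Then $P_t(f^p)=N_t^q$, $(P_tf)^p=u_t^q$ and $R_t^{2/p-1}=(N_t/u_t)^{q-2}$. Moreover,
$$(p-1)^2E_t(f)=N_t^{q-2}(N_t^2-u_t^2),\qquad
(p-1)^2(P_tf)^{p-2}\,\Gamma(P_tf)=u_t^{q-2}\,\Gamma(u_t).$$
So (iii⁺) and (ii) read, respectively,
$$u_t^2+c(t)\,\Gamma(u_t)\le N_t^2,\tag{2}$$
$$N_t^2-u_t^2\le C(t)\,N_t^{2-q}\,P_t\big(u_0^{q-2}\,\Gamma(u_0)\big).\tag{3}$$
Finally, $u^{q-1}=P_tf$ is annihilated by $\Box$. Hence (1) gives
$$\Box u=-(q-2)\frac{\Gamma(u)}u,\qquad \Box u^q=q\,u^{q-2}\,\Gamma(u).\tag{4}$$

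### Step 1: (i) implies (iii⁺)

Let $Z=u^2+c\,\Gamma(u)$ be the left side of (2), and write $Z=uv$. By (4),
$$u\,\Box u=-(q-2)\Gamma(u),\qquad c\,\Box u=(q-2)(u-v).$$
Using (1) and $c'=2+2\rho c$, we get
$$
\begin{aligned}
\tfrac12\Box Z&=c\,\big(\Gamma_2(u)-\rho\Gamma(u)\big)+u\,\Box u+\Gamma(u,c\,\Box u)\\
&=c\,\big(\Gamma_2(u)-\rho\Gamma(u)\big)-(q-2)\,\Gamma(u,v).
\end{aligned}
$$
The first term is nonnegative by (i). Since $\nabla Z=v\nabla u+u\nabla v$, the inequality $|A+B|^2\ge4\langle A,B\rangle$ for the quadratic form $a$ gives $\Gamma(Z)\ge4Z\,\Gamma(u,v)$. Therefore
$$\Box Z+\Big(\frac q2-1\Big)\frac{\Gamma(Z)}Z\ge0 .$$
By (1), this says that $\Box Z^{q/2}\ge0$. Now (A) gives $Z_t^{q/2}\le P_t(u_0^q)=N_t^q$, which is (2). ∎

### Step 2: (iii⁺) implies (ii)

Fix $t>0$ and a point $x$. For $0\le s\le t$ put
$$m(s)=\big(P_{t-s}(u_s^q)\big)^{1/q}(x),$$
so that $m(0)=N_t(x)$ and $m(t)=u_t(x)$. By (B) and (4),
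$$-m^{q-1}m'=P_{t-s}\big(u_s^{q-2}\,\Gamma(u_s)\big).\tag{5}$$
Multiply (2) at time $s$ by $u_s^{q-2}$ and apply $P_{t-s}$. Since $P_{t-s}(N_s^q)=N_t^q$, Hölder's inequality with exponents $q/(q-2)$ and $q/2$ gives
$$m^q-c(s)\,m^{q-1}m'\ \le\ P_{t-s}\big(u_s^{q-2}N_s^2\big)\ \le\ m^{q-2}N_t^2 .$$
Thus $\delta(s)=N_t^2-m(s)^2$ satisfies $c\,\delta'\le2\delta$. Since $C'/C=2/c$, the ratio $\delta/C$ is nonincreasing on $(0,t]$. As $\delta(0)=C(0)=0$ and $C'(0)=2$, equation (5) at $s=0$ gives
$$\frac{N_t^2-u_t^2}{C(t)}=\frac{\delta(t)}{C(t)}\le\frac{\delta'(0)}2=N_t^{2-q}\,P_t\big(u_0^{q-2}\,\Gamma(u_0)\big).$$
This is (3). ∎

### Step 3: each of (ii) and (iii) implies (i)

This is the standard linearization [Ba, BG], which we include in full. Condition (i) is local, so it suffices to consider $h\in C_c^\infty$. Put $V_t=P_t(h^2)-(P_th)^2$ and take $f=1+\varepsilon h$. Then
$$R_t=1+\tfrac12p(p-1)\,\varepsilon^2V_t+O(\varepsilon^3),\qquad E_t(f)=\varepsilon^2V_t+O(\varepsilon^3).$$
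As $\varepsilon\to0$, (ii) and (iii) give, respectively,
$$C(t)\,P_t\Gamma(h)-V_t\ge0,\qquad V_t-c(t)\,\Gamma(P_th)\ge0.\tag{6}$$
Taylor expansion at $t=0$ gives, up to terms $o(t^2)$,
$$
\begin{aligned}
V_t&=2t\,\Gamma(h)+t^2\big(L\Gamma(h)+2\Gamma(h,Lh)\big),\\
C(t)\,P_t\Gamma(h)&=2t\,\Gamma(h)+2t^2\big(L\Gamma(h)-\rho\Gamma(h)\big),\\
c(t)\,\Gamma(P_th)&=2t\,\Gamma(h)+2t^2\big(2\Gamma(h,Lh)+\rho\Gamma(h)\big).
\end{aligned}
$$
Both left sides in (6) therefore equal $2t^2\big(\Gamma_2(h)-\rho\Gamma(h)\big)+o(t^2)$, so either inequality implies (i). Since (iii⁺) implies (iii), the theorem is proved. ∎

## 4. What has been simplified

Steps 1 and 2 replace both the direct part of the proof in [BG] and the results on which it depends.

- The formula for $\psi''$ and the chain rule for $\Gamma_2$ are gone. The operator $\Gamma_2$ enters only through its definition, and the terms $\Gamma(u,\Gamma(u))$ and $\Gamma(u)^2$ never have to be computed.
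- The nonlinear second-order differential inequality is replaced by the linear first-order inequality $c\,\delta'\le2\delta$.
- The subsolution does not have to be guessed. It is the left side of the desired inequality (2), raised to the power that turns the right side into $P_t(f^p)$.
- Only functions of $P_sf$ and $\Gamma(P_sf)$ are integrated against the transition kernel. No growth or integrability assumption on higher derivatives is needed.

Step 1 uses the curvature condition pointwise, as the theorem does. The integral criterion for an invariant measure [BG, Proposition 14] is a separate result, and is not reproved here.

## Appendix: routine analytic points

**Facts (A) and (B).** Let $X$ be the diffusion started at $x$. By Itô's formula,
$$F_{t-r}(X_r)-\int_0^r(\Box F)_{t-\tau}(X_\tau)\,d\tau,\qquad 0\le r\le t,$$
is a local martingale. If $\Box F\ge0$, then $F_{t-r}(X_r)$ is a bounded local submartingale, hence a submartingale. This gives (A). If $\Box F$ is bounded, the displayed process is a bounded martingale. Taking expectations gives (B), and the derivative is continuous on $[0,t]$ by dominated convergence.

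**Unbounded functions.** Assume (i), and suppose the usual cutoffs exist: functions $\chi_k\in C_c^\infty$ with $0\le\chi_k\le1$, equal to $1$ on the ball of radius $k$, and with $\Gamma(\chi_k)$ uniformly bounded. They exist, for instance, if $a$ grows at most quadratically. Given any smooth $f>0$, put
$$f_k=\big(\chi_kf^{p/2}+1/k\big)^{2/p}\in\mathbb R+C_c^\infty .$$
Then $f_k\to f$ and $f_k^{p-2}\Gamma(f_k)\to f^{p-2}\Gamma(f)$ pointwise. For some constant $K$,
$$f_k^p\le2f^p+2,\qquad f_k^{p-2}\Gamma(f_k)\le K\big(f^p+f^{p-2}\Gamma(f)\big).$$
By dominated convergence, (ii) holds for $f$ wherever $P_t(f^p)$ is finite. (It is trivial if its right side is infinite.)

For (iii⁺), suppose that near $x$ the function $P_tf$ is $C^1$ and $P_t(f^p)$ is finite and continuous. Let $u^{(k)},N^{(k)}$ correspond to $f_k$ at time $t$. They converge pointwise and boundedly near $x$ to $u_t,N_t$. Put $\xi=\nabla u_t(x)$ and solve $y'=a(y)\xi$ with $y(0)=x$. By Cauchy–Schwarz and (2), for small $r>0$,
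$$u^{(k)}(y(r))-u^{(k)}(x)\le\int_0^r\Big(\langle\xi,a\xi\rangle\,\frac{(N^{(k)})^2-(u^{(k)})^2}{c(t)}\Big)^{1/2}(y(\tau))\,d\tau .$$
Let $k\to\infty$, divide by $r$, and let $r\to0$. At $x$ we obtain
$$\Gamma(u_t)\le\Big(\Gamma(u_t)\,\frac{N_t^2-u_t^2}{c(t)}\Big)^{1/2}.$$
Since $u_t\le N_t$, this gives (2) for $f$.
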